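\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbf{G}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{vojta}{Vojta's inequality}
\numberwithin{equation}{section}
\title{Square-free values of $F(a,b)$, $a$ and $b$ independent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Assume Vojta's truncated height inequality for rational points, proofs of
which have recently been announced. We show that a polynomial $F(a,b)$ of any
degree is rarely divisible by the square of a large prime, as soon as $a$ and
$b$ are independent and neither is concentrated on a hypersurface or on the
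zeros of $F$ modulo a large prime. No other structure is required of $a$ or $b$.
We deduce the expected density of square-free values on arbitrary
well-distributed product sets of polynomial size, along random walks on thin
groups, at primes, and at integers with restricted digits in any base.
\end{abstract}
\maketitle

\section{Introduction}
Call an integer {\em square-free} when no prime divides it twice. A polynomial
$f\in\Z[x]$ without repeated roots should take square-free values with the
density that congruences predict. Estermann \cite{Es} treated $\deg f=2$.
For $\deg f=3$, Erd\H{o}s \cite{Er} found infinitely many square-free values and
Hooley \cite{Ho} found their density. Helfgott \cite{He} did the same for $f(p)$,
$p$ prime; see also Reuss \cite{Re}. Quartics at integer arguments are treated in
\cite{OA}. The difficulty always lies with factors $q^2$, $q$ a large prime.

The $abc$ conjecture disposes of these factors in every degree, as Granville
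\cite{Gr} showed. Murty and Pasten \cite{MP} obtained from it an error term saving
a small power of $\log N$. Poonen \cite{Po} extended Granville's theorem to several
variables, in lopsided boxes. Pasten \cite{Pa} reached prime arguments, using $abc$
over number fields and arithmetic progressions of primes.

All these deductions let the argument of the polynomial move along a line. Many
sets that we know how to sieve by small primes offer no lines to move along. The
standard example is a thin group. There, the affine sieve \cite{BGS} produces
almost-primes, whereas power-free values have required either a high power on a
lattice orbit \cite{BrG} or a special polynomial on a very thick semigroup \cite{BK}.

We will see that {\em independence} can replace lines altogether. Our Diophantine
input is Vojta's truncated inequality \cite[Conj.~2.3]{Vo} for rational points over
$\Q$, stated in \S\ref{sec:dioph}. Two proofs of it were announced in December 2026
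(see the account in \cite{Ann}, and \cite{Ra} for an application). We have not
verified them, and so we treat the inequality as a hypothesis.
{\em The Main Theorem and its four corollaries all depend on it.}

Let $V\subset\A^r$ and $W\subset\A^s$ be smooth, geometrically irreducible closed
subvarieties of positive dimension, defined over $\Q$. We call
$F\in\Z[x_1,\dots,x_r,y_1,\dots,y_s]$ {\em admissible} if it is not identically zero
on $V\times W$, its divisor there is reduced, and every geometric component of that
divisor dominates both $V$ and $W$. For $V=W=\A^1$, this says that $F\ne0$ has no
repeated factor in $\Q[x,y]$ and no non-constant factor in one variable alone.

\begin{main}
Assume Vojta's inequality. Given $V$, $W$, $d\geq1$ and $\kappa>0$, there are $D$ and
$\delta>0$ with the following property. Let $N\geq2$ and $\theta>0$. Let $F$ be
admissible, of degree $\leq d$, with coefficients of absolute value $\leq N$. Let
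$a\in V(\Z)$ and $b\in W(\Z)$ be independent random points with $|a|,|b|\leq N$.
Suppose that
\begin{enumerate}
\item[(a)] any rational polynomial of degree $\leq D$ not vanishing identically on $V$
vanishes at $a$ with probability $\leq\theta$, and likewise for $W$ and $b$;
\item[(b)] for every prime $q>N^\kappa$ and all values $a_0$ of $a$ and $b_0$ of $b$,
\[\Prob(q\mid F(a_0,b))\leq\theta,\qquad \Prob(q\mid F(a,b_0))\leq\theta.\]
\end{enumerate}
Then
\[\Prob\big(q^2\mid F(a,b)\text{ for some prime }q>N^\kappa\big)\ll_{V,W,d,\kappa}\theta^{\delta}.\]
\end{main}

The exponent $\kappa$ may be as small as we wish, however large $d$ is. Thus any
positive level of distribution is enough for the square-free sieve on a product.

\begin{cor}\label{cor:sets}
Let $F\in\Z[x,y]$ be admissible on $\A^1\times\A^1$, and let $\eta>0$. Let
$\mathcal A,\mathcal B\subset[-N,N]$ be any non-empty sets of integers such that, for
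every $m\geq1$, the proportion of either set in any class modulo $m$ is within
$N^{-\eta}$ of $1/m$. Then the proportion of $(a,b)\in\mathcal A\times\mathcal B$
with $F(a,b)$ square-free is
\[\prod_q\Big(1-\frac{\rho_F(q^2)}{q^4}\Big)+O_{F,\eta}(N^{-\delta})\]
for some $\delta=\delta(F,\eta)>0$, where $\rho_F(m)$ is the number of zeros of $F$ modulo $m$.
\end{cor}

Nothing of the kind holds for a single set. The integers $q^2u$, with $q$ a prime
of size $N^{1/4}$ and $u\leq N^{1/2}$, are well distributed, and none is square-free.

\begin{cor}\label{cor:groups}
Let $\G\subset\SL_n$ be a connected, simply connected semisimple group over $\Q$.
Let $\Gamma\subset\G(\Q)\cap\SL_n(\Z)$ be Zariski-dense in $\G$, and generated by a finite
symmetric set $\Omega$ containing the identity. Let $\gamma_k$ be a product of $k$
independent uniform elements of $\Omega$. Let $f$ be an integer polynomial in the
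matrix entries, non-constant on $\G$ and with reduced divisor there. Then
\[\Prob(f(\gamma_k)\text{ is square-free})=\sum_{m\geq1}\mu(m)g(m)+O(e^{-\delta k})\]
for some $\delta>0$, where $g(m)$ is the proportion of elements of $\Gamma$ modulo $m^2$
at which $f\equiv0\bmod m^2$. The sum is positive as soon as $f$ takes one
square-free value on $\Gamma$.
\end{cor}

In the classical setting, we gain strong error terms and uniformity in the
polynomial. Write $\rho_f^*(m)$ for the number of zeros of $f$ in $(\Z/m\Z)^*$.

\begin{cor}\label{cor:primes}
Let $f\in\Z[x]$ be non-constant and without repeated roots.
\begin{enumerate}
\item[(a)] Let $\eta>0$ and $N^\eta\leq H\leq N$. For some $\delta=\delta(f,\eta)>0$, the number of
$n\in(N,N+H]$ with $f(n)$ square-free is
$H\prod_q(1-\rho_f(q^2)/q^2)+O_{f,\eta}(HN^{-\delta})$.
\item[(b)] For every $A>0$, the number of primes $p\leq N$ with $f(p)$ square-free is
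\[\prod_q\Big(1-\frac{\rho^*_f(q^2)}{\phi(q^2)}\Big)\li(N)+O_{f,A}\big(N(\log N)^{-A}\big).\]
\item[(c)] For every $k\geq2$, every large enough integer is the sum of a positive $k$th
power and a positive square-free integer.
\end{enumerate}
\end{cor}

Lastly, Filaseta and Konyagin \cite{FK} found infinitely many square-free integers
written with the digits $0$ and $1$ in each of the bases $3$, $4$ and $5$; see also
\cite{EMS}. We obtain a positive density in every base, and more.

\begin{cor}\label{cor:digits}
Let $t\geq2$, and let $\mathcal D\subset\{0,\dots,t-1\}$ be a set whose differences have
greatest common divisor $1$. Let $n_k=\sum_{0\leq i<k}e_it^i$, with the $e_i$ independent and
uniform in $\mathcal D$. Let $f\in\Z[x]$ be non-constant and without repeated roots. Then
\[\lim_{k\to\infty}\Prob(f(n_k)\text{ is square-free})
=\Prob\big(q^2\nmid f(n_2)\text{ for all }q\mid t\big)\prod_{q\nmid t}\Big(1-\frac{\rho_f(q^2)}{q^2}\Big).\]
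\end{cor}

The proof rests on a count of parameters. Vojta's inequality bounds the product of
the primes dividing a polynomial value twice by a power of the height of the point.
The exponent depends on the dimension, but not on the degree. A grid
$(a_i,b_j)_{i,j\leq L}$ has $O(L)$ parameters and carries $L^2$ values of $F$, so not
all of these values can have a large square factor of their own. On the other hand,
any set of pairs that is not rare contains many such grids.

The device of multiplying several values together before applying $abc$ is due to
Granville \cite{Gr}, and is central to \cite{Pa}. Our use of exceptional divisors
follows Silverman \cite{Si}. The count of grids is that of K\H{o}v\'ari, S\'os and
Tur\'an \cite{KST}. We make no attempt to obtain good values of $\delta$.

\subsection{Notation}
The letters $p$, $q$ and $\ell$ stand for primes. We write $|z|$ for the maximum of $2$
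and the absolute values of the coordinates of $z$, and $\|\xi\|$ for the distance from
$\xi$ to $\Z$. As usual, $\tau$ counts divisors and $\omega$ counts prime divisors. We
let $\mu^2(Y)$ be $1$ if the integer $Y$ is square-free, and $0$ otherwise; in particular,
$\mu^2(0)=0$. For $X\subset\A^m$, we put $X(\Z)=X(\Q)\cap\Z^m$.

\section{Reduction to squares of primes $q>N^\kappa$}

The passage from large primes to the full sieve is routine. We record it once, in a
form that covers all the cases in which we claim an error term.

\begin{lem}\label{lem:sieve}
Let $A,\kappa>0$ and $M=N^\kappa$. Let $Y$ be a random integer with $|Y|\leq N^A$. Let $g\geq0$
be a function on the square-free positive integers such that
\begin{equation}\label{eq:level}
\sum_{m>M}g(m)\leq AM^{-1/2},\qquad
|\Prob(m^2\mid Y)-g(m)|\leq AM^{-3}\quad(m\leq M^2\text{ square-free}).
\end{equation}
Let $\beta$ be the probability that $q^2\mid Y$ for some $q>M$. Then, for every $\epsilon>0$,
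\begin{equation}\label{eq:L1}
\mathbb E\,\Big|\mu^2(Y)-\sum_{m\leq M,\ m^2\mid Y}\mu(m)\Big|\ll_{A,\kappa,\epsilon}N^\epsilon(M^{-1/2}+\beta).
\end{equation}
The same bound holds for $|\Prob(Y\text{ is square-free})-\sum_m\mu(m)g(m)|$.
\end{lem}
\begin{proof}
We may take $N$ large. By (\ref{eq:level}),
\begin{equation}\label{eq:medium}
\sum_{M<m\leq M^2}\mu^2(m)\Prob(m^2\mid Y)\ll M^{-1/2}.
\end{equation}
There are $\gg M^2$ square-free $m$ in this sum, so $\Prob(Y=0)\ll M^{-5/2}$. Hence $Y=0$
contributes $O(M^{-3/2})$ to (\ref{eq:L1}).

For $Y\neq0$, the difference in (\ref{eq:L1}) is at most $\tau(|Y|)\ll N^\epsilon$. It vanishes
unless $m^2\mid Y$ for a square-free $m>M$. Such an $m$ has either a prime factor $>M$ or a
divisor in $(M,M^2]$. Thus (\ref{eq:L1}) follows from (\ref{eq:medium}). For the last
assertion, apply (\ref{eq:level}) to each $m\leq M$ and complete the sum.
\end{proof}

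What is left, then, is to bound $\beta$ by a negative power of $N$.

\section{Square factors at a typical integer point}\label{sec:dioph}

Let $X$ be a smooth projective variety over $\Q$. Choose a finite set of primes $S$ and a
smooth projective model of $X$ over $\Z[1/S]$. For an effective divisor $\Delta$, a point
$P\in X(\Q)$ not on $\Delta$ and a prime $q\notin S$, let $n_q(\Delta,P)\geq0$ be the
intersection multiplicity at $q$ of the closures of $\Delta$ and $P$. If $h_\Delta$ is a
logarithmic height attached to $\Delta$, then
\begin{equation}\label{eq:fmt}
\sum_{q\notin S}n_q(\Delta,P)\log q\leq h_\Delta(P)+O(1).
\end{equation}
Our hypothesis is the following case of \cite[Conj.~2.3]{Vo}. It is in force from now on.

\begin{vojta}
Let $\Delta$ be a reduced normal crossings divisor on $X$, let $K_X$ be a canonical
divisor, and let $H$ be a big divisor. For every $\epsilon>0$, all $P\in X(\Q)$ outside some
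proper closed subset satisfy
\[\sum_{q\notin S}\min(1,n_q(\Delta,P))\log q\geq h_{K_X}(P)+h_\Delta(P)-\epsilon h_H(P)-O(1).\]
\end{vojta}

A square $q^2$ can divide a value $\Phi(z)$ for two reasons: $z$ may be tangent at $q$ to
the hypersurface $\Phi=0$, or it may reduce to a singular point of it. The truncation
accounts for the first kind of prime, and the canonical class of a resolution for the
second.

\begin{prop}\label{prop:one}
Let $U$ be a smooth, geometrically irreducible quasi-projective variety over $\Q$, of
dimension $n\geq1$. Let $\pi:U\to\A^m$ be proper and birational onto its image $Y$. Let
$T\subset\A^m_\Z$ be a closed subscheme, and let $\Phi\in\Z[z_1,\dots,z_m]$. Suppose that
$\Phi\circ\pi$ is not identically zero and has reduced divisor on $U^\circ=U\setminus\pi^{-1}(T)$.
Then all $z\in Y(\Z)$ outside a proper closed subset of $Y$ satisfy
\begin{equation}\label{eq:one}
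\sum_{\substack{q^2\mid\Phi(z)\\ z\bmod q\,\notin\,T}}\log q\leq(n+2)\log|z|+O(1).
\end{equation}
\end{prop}
\begin{proof}
By resolution of singularities \cite{Hi}, $U$ is open in a smooth projective variety $X_0$ on
which $\pi$ extends to a morphism $\pi:X_0\to\mathbb P^m$. Properness gives $\pi^{-1}(\A^m)=U$.
Let $H_0$ be the pull-back of the hyperplane class; it is big. A general linear projection
over $\Q$ maps $\overline Y$ finitely onto $\mathbb P^n$. By the ramification formula for
$X_0\to\mathbb P^n$, the class $K_{X_0}+(n+1)H_0$ is effective. Hence, outside a proper closed subset,
\begin{equation}\label{eq:can}
-h_{K_{X_0}}\leq(n+1)h_{H_0}+O(1).
\end{equation}

Let $\Delta_0$ be the closure in $X_0$ of the divisor of $\Phi\circ\pi$ on $U^\circ$. It is reduced,
so there is a birational morphism $\sigma:X\to X_0$, with $X$ smooth and projective, under which
its strict transform $\Delta$ is smooth. Write
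\[K_X=\sigma^*K_{X_0}+E,\qquad\sigma^*\Delta_0=\Delta+E'.\]
The divisor $E'$ is effective and exceptional. Since $X_0$ is smooth, $E$ is effective and
contains every exceptional prime divisor. Take $S$ large enough that these morphisms and
identities extend to the models, and that the divisor of $\Phi\circ\pi$ above
$\A^m_{\Z[1/S]}\setminus T$ is the closure of $\Delta_0$.

Outside a proper closed subset of $Y$, a point $z\in Y(\Z)$ has $\Phi(z)\neq0$ and lifts to a
point $P\in X(\Q)$ not on $\Delta+E$. Let $q\notin S$ occur in (\ref{eq:one}). Then
$n_q(\Delta,P)+n_q(E',P)$ is the $q$-adic valuation of $\Phi(z)$, which is at least $2$. So either
$n_q(\Delta,P)\geq2$ or $n_q(E,P)\geq1$. In both cases,
\[n_q(E,P)+n_q(\Delta,P)-\min(1,n_q(\Delta,P))\geq1.\]
The left side is non-negative for every $q\notin S$. Multiply it by $\log q$ and sum. We apply
(\ref{eq:fmt}) to $E$ and $\Delta$, and Vojta's inequality with $H=\sigma^*H_0$ and $\epsilon=1$.
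Outside a further proper closed subset, the left side of (\ref{eq:one}) is then at most
\[h_E(P)-h_{K_X}(P)+h_H(P)+O(1)=-h_{K_{X_0}}(\sigma P)+h_{H_0}(\sigma P)+O(1).\]
Now use (\ref{eq:can}) and $h_{H_0}(\sigma P)=\log|z|+O(1)$.
\end{proof}

Next we let the coefficients vary. It matters that no value of the coefficients be lost to the
exceptional set, and that the constant multiplying the logarithm still ignore the degree.
We say that $q$ is a {\em fixed prime} of a polynomial on $X$ if it divides all its values on $X(\Z)$.

\begin{prop}\label{prop:family}
Let $X\subset\A^m$ be a smooth, geometrically irreducible closed subvariety over $\Q$, of dimension
$n\geq1$. Let $\Phi\in\Z[c_1,\dots,c_R,z_1,\dots,z_m]$. Let $\mathcal C$ be the set of $c\in\Z^R$ such that
$\Phi(c,\cdot)$ is not identically zero on $X$ and has reduced divisor there.

Then there is a $D=D(X,\Phi)$ as follows. For each $c\in\mathcal C$, there is a rational polynomial
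$\Psi_c$ of degree $\leq D$, not identically zero on $X$, such that all $z\in X(\Z)$ with $\Psi_c(z)\neq0$ satisfy
\begin{equation}\label{eq:family}
\sideset{}{'}\sum_{q^2\mid\Phi(c,z)}\log q\leq(R+n+2)\log|(c,z)|+D.
\end{equation}
The dash means that the fixed primes of $\Phi(c,\cdot)$ on $X$ are omitted.
\end{prop}
\begin{proof}
We prove the statement for $c\in\mathcal C\cap C$, for every closed $C\subset\A^R_\Q$, by Noetherian
induction on $C$. We may assume that $C$ is irreducible and that $\mathcal C\cap C$ is dense in it.
Then $C$ is geometrically irreducible.

Choose monomials $w_i(z)$ linearly independent on $X$, polynomials $g_i\in\Z[c]$ and an integer
$B\geq1$ such that $B\Phi(c,z)=\sum_ig_i(c)w_i(z)$ on $\A^R\times X$. Let $T\subset\A^{R+m}_\Z$ be defined by
the $g_i$. Let $C'\to C$ be a projective resolution of singularities. Put $U=C'\times X$, with its natural
map $\pi$ onto $Y=C\times X$. The function $\Phi\circ\pi$ is not identically zero.

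We claim that every multiple component $Z$ of its divisor lies in $\pi^{-1}(T)$. Suppose first that
$Z$ dominates $C'$. For $c$ in a dense open subset of $C$, the fibre of $Z$ over $c$ is then non-empty, of
dimension $n-1$. Both $\Phi(c,\cdot)$ and its differential on $X$ vanish along that fibre. For
$c\in\mathcal C$ this is impossible, since a reduced divisor is generically smooth. So $Z$ does not
dominate $C'$, and therefore $Z=Z_0\times X$ for a divisor $Z_0$ on $C'$. By the independence of the $w_i$,
all the $g_i$ vanish on $Z_0$. This proves the claim.

Apply Proposition \ref{prop:one}. Let $\Psi(c,z)$ be a rational polynomial that vanishes on the exceptional
subset but not on all of $C\times X$. If $q\nmid B$ and $(c,z)\bmod q$ lies in $T$, then $q$ is a fixed prime
of $\Phi(c,\cdot)$. Hence (\ref{eq:family}) holds with $\Psi_c=\Psi(c,\cdot)$, for every $c\in\mathcal C\cap C$ such that
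$\Psi(c,\cdot)$ is not identically zero on $X$. The remaining $c$ lie in a proper closed subset of $C$, to which
the inductive hypothesis applies.
\end{proof}

\section{Typical grids of pairs with large square factors}

Proposition \ref{prop:family} says little about a single value $F(a,b)$, since the bound it gives is
far above $N^\kappa$. We now show that, if large square factors were common, we could gather very many
of them at one point of $V^L\times W^L$. The point has to avoid a given hypersurface, and the
primes have to be distinct. Conditions (a) and (b) serve these two purposes.

\begin{prop}\label{prop:grid}
Let $F$, $a$ and $b$ satisfy conditions (a) and (b) of the Main Theorem, with $a$ and $b$ independent.
Let $\beta$ be the probability that $q^2\mid F(a,b)$ for some $q>N^\kappa$. Let $\Psi$ be a rational polynomial of
degree $\leq D$, not identically zero on $V^L\times W^L$. Suppose that
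\[\beta^{L^2}>(L^4+2L)\theta.\]
Then there are values $a_1,\dots,a_L$ of $a$, values $b_1,\dots,b_L$ of $b$, and $L^2$ distinct primes
$q_{ij}>N^\kappa$, such that $\Psi(a_1,\dots,b_L)\neq0$ and $q_{ij}^2\mid F(a_i,b_j)$ for all $i,j$.
\end{prop}
\begin{proof}
Let $\mathcal E$ be the set of pairs counted by $\beta$. For each $(a_0,b_0)\in\mathcal E$, choose a prime
$q(a_0,b_0)>N^\kappa$ whose square divides $F(a_0,b_0)$. Let $a_1,\dots,a_L,b_1,\dots,b_L$ be independent
copies of $a$ and $b$. By H\"older's inequality, used twice, the probability that every $(a_i,b_j)$ lies in
$\mathcal E$ is
\[\mathbb E_{b_1,\dots,b_L}\Big(\mathbb E_a\prod_j1_{\mathcal E}(a,b_j)\Big)^L
\geq\Big(\mathbb E_a\big(\mathbb E_b1_{\mathcal E}(a,b)\big)^L\Big)^L\geq\beta^{L^2}.\]

Let $(i,j)\neq(i',j')$. Consider the event that both pairs lie in $\mathcal E$ and
$q(a_i,b_j)=q(a_{i'},b_{j'})$. If $j\neq j'$, fix all variables but $b_{j'}$. This determines the prime
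$q(a_i,b_j)$, and by (b) that prime divides $F(a_{i'},b_{j'})$ with probability $\leq\theta$. If $j=j'$, fix all
variables but $a_{i'}$ instead. Thus the probability of some coincidence is at most $L^4\theta$.

Finally, substitute the $2L$ random points into $\Psi$ one at a time. Suppose that the current polynomial is
not identically zero on the product of the remaining factors. On that product, write it as $\sum_ku_kv_k$.
Here the $u_k$ are polynomials of degree $\leq D$ on the next factor, and the $v_k$ are linearly
independent functions on the product of the later ones. Some $u_k$ is not identically zero. By (a), the
next substitution makes the polynomial identically zero with probability $\leq\theta$. Hence
$\Psi(a_1,\dots,b_L)=0$ with probability at most $2L\theta$.

The three estimates leave a positive probability for the grids we want.
\end{proof}

\section{Non-concentration: digits and random walks}

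We collect here the facts on distribution needed for Corollaries \ref{cor:groups} and \ref{cor:digits}.
They are unconditional, and of well-known types. The first lemma is in the spirit of \cite{EMS} and
\cite{Ko}: integers with restricted digits are badly distributed to few moduli only.

\begin{lem}\label{lem:digits}
Let $n_k$ be as in Corollary \ref{cor:digits}, and let $\alpha=\log2/\log t$.
\begin{enumerate}
\item[(a)] If $k\geq l$ and $m\geq t^l$, then $\Prob(n_k\equiv u\bmod m)\leq2^{-l}$ for every $u$.
\item[(b)] If $m$ is coprime to $t$, then $n_k$ becomes equidistributed modulo $m$ as $k\to\infty$.
\item[(c)] There is a $\kappa\in(0,1/3]$ such that, for $k$ large and $t<Q\leq t^{\kappa k}$,
\[\sum_{Q<q\leq2Q}\max_u\Prob(n_k\equiv u\bmod q^2)\ll_tQ^{-\alpha}.\]
\end{enumerate}
\end{lem}
\begin{proof}
For (a), fix all digits but the lowest $l$. The remaining choices give distinct residues.

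We have $|\mathbb E\,e^{2\pi i\xi n_k}|=\prod_{i<k}\varphi(t^i\xi)$, where $\varphi(\xi)=|\mathbb E\,e^{2\pi i\xi e_0}|$.
By the assumption on $\mathcal D$, $\varphi(\xi)=1$ only for $\xi\in\Z$. So there is a $\lambda<1$ with
$\varphi(\xi)\leq\lambda$ whenever $\|\xi\|\geq1/(2t)$. If $\xi\notin\Z$ is rational with denominator coprime to $t$,
then $\|t^i\xi\|\geq1/(2t)$ for infinitely many $i$. This gives (b).

For (c), let $j$ be least with $t^j>16Q^4$, and let $\epsilon>0$ be small. Call $\xi\in\mathbb R/\Z$ {\em bad} if
$\|t^i\xi\|\geq1/(2t)$ for at most $\epsilon j$ indices $0\leq i<j$. Let $x_i\in[-1/2,1/2)$ represent $t^i\xi$, and put
$d_i=tx_i-x_{i+1}$. Then $d_i$ is an integer in $[-t,t]$, equal to $0$ when $|x_i|<1/(2t)$, and
\[x_0=\sum_{i<j}d_it^{-i-1}+t^{-j}x_j.\]
Hence the bad $\xi$ are covered by $\sum_{l\leq\epsilon j}\binom jl(2t)^l$ intervals of length $t^{-j}$. This number is
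$O(Q^\alpha)$ once $\epsilon$ is small in terms of $t$. Each interval holds at most one fraction of denominator
$\leq4Q^2$. So only $O(Q^\alpha)$ primes $q\in(Q,2Q]$ have a bad fraction $h/q^2\notin\Z$. By (a), each of them
contributes $O(Q^{-2\alpha})$, provided that $k\geq j$.

For any other $q$, and $h\not\equiv0\bmod q^2$, none of the fractions $t^ih/q^2$ is bad. The Fourier coefficient
at $h/q^2$ is then at most $\lambda^{\epsilon j\lfloor k/j\rfloor}$. This is $\leq t^{-j}\leq q^{-2}$ if $k\geq Cj$, for a
suitable constant $C\geq1$. Such a $q$ contributes at most $2q^{-2}$. Since $j\leq4\kappa k+O(1)$, we may take
$\kappa=1/(5C)$.
\end{proof}

\begin{center}* * *\end{center}

Now let $\G$, $\Gamma$, $\Omega$ and $f$ be as in Corollary \ref{cor:groups}. Write $\Gamma_m$ for the image of $\Gamma$
modulo $m$. We give $\G$ the integral structure coming from $\SL_n$. For large $q$, its reduction is smooth and
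geometrically irreducible, with $\asymp q^{\dim\G}$ points over $\mathbb F_q$ \cite{LW}. We use two theorems.

{\em Strong approximation} (\cite{MVW}, \cite{No}) says that the closure of $\Gamma$ in $\prod_q\G(\Z_q)$ is open.
Thus, for some $m_0$, it is the product of an open subgroup of $\prod_{q\mid m_0}\G(\Z_q)$ with
$\prod_{q\nmid m_0}\G(\Z_q)$.

{\em Super-approximation} \cite{SG} says that, $\G$ being perfect, the Cayley graphs of the groups $\Gamma_{m^2}$
($m$ square-free) with respect to $\Omega$ form a family of expanders. As $\Omega$ contains the identity, there is
then a $\lambda\in(0,1)$ such that
\begin{equation}\label{eq:gap}
\big|\Prob(\gamma_k\equiv u\bmod m^e)-|\Gamma_{m^e}|^{-1}\big|\leq\lambda^k
\qquad(m\text{ square-free},\ e\in\{1,2\},\ u\in\Gamma_{m^e}).
\end{equation}

Fix $B\geq2$ such that $|\gamma|\leq B^k$ for all $\gamma\in\Omega^k$, $k\geq1$. For primes too large for (\ref{eq:gap}) to be
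of use, we lift to characteristic zero, as Bourgain and Gamburd do in \cite{BG}.

\begin{lem}\label{lem:walk}
\begin{enumerate}
\item[(a)] There is a $c>0$ such that $\Prob(\Psi(\gamma_l)=0)\ll_De^{-cl}$ for every rational polynomial $\Psi$ of
degree $\leq D$ that is not identically zero on $\G$.
\item[(b)] There is a $C\geq1$ such that $\Prob(q\mid f(u\gamma_lv))\ll e^{-cl}$ for all $u,v\in\Gamma$, all $l\geq1$ and all
primes $q>B^{Cl}$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose monomials $w_1,\dots,w_J$ of degree $\leq D$ forming a basis of the functions on $\G$ given by polynomials of degree $\leq D$. By
Zariski density, there are $J$ elements of $\Gamma$ at which the matrix of their values has determinant
$I\neq0$.

After scaling, $\Psi=\sum c_iw_i$ on $\G$, with the $c_i$ coprime integers. For a large prime $\ell\nmid I$, this function is
not identically zero on $\G$ modulo $\ell$. So it vanishes on a proportion $O_D(1/\ell)$ of
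$\Gamma_\ell=\G(\mathbb F_\ell)$. By (\ref{eq:gap}), $\Prob(\Psi(\gamma_l)=0)\ll_D1/\ell+\ell^{n^2}\lambda^l$. Taking
$\ell\asymp\lambda^{-l/(n^2+1)}$, we obtain (a).

For (b), take $D=\deg f$, and fix $\gamma^*\in\Gamma$ with $f(\gamma^*)\neq0$. Let $C$ be large enough that $q>B^{Cl}$
implies $q\nmid If(\gamma^*)$ and $q>J!\,B^{lDJ}$. By Cramer's rule, $If(u\gamma v)=\sum c_iw_i(\gamma)$ on $\G$ for some
integers $c_i$. They are not all divisible by $q$, as we see by setting $\gamma=u^{-1}\gamma^*v^{-1}$.

Form the matrix with rows $(w_i(\gamma))_i$, where $\gamma$ runs over the elements of $\Omega^l$ with $q\mid f(u\gamma v)$.
Its $J\times J$ minors are divisible by $q$ and smaller than $q$ in absolute value, so they are zero. Hence
some non-trivial rational combination of the $w_i$ vanishes at all these $\gamma$. Now apply (a).
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of the Main Theorem]
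Let $R$ be the number of monomials of degree $\leq d$ in $r+s$ variables, and write $F_c$ for the polynomial with
coefficient vector $c\in\Z^R$. Choose $L$ so large that
\begin{equation}\label{eq:L}
\kappa L^2>R+n+3,\qquad\text{where }n=L(\dim V+\dim W).
\end{equation}
Let $X=V^L\times W^L$ and
\[\Phi(c,x^{(1)},\dots,x^{(L)},y^{(1)},\dots,y^{(L)})=\prod_{i,j\leq L}F_c(x^{(i)},y^{(j)}).\]
Let $D\geq1$ be given by Proposition \ref{prop:family}, and put $\delta=1/L^2$. Both depend only on $V$, $W$, $d$ and $\kappa$.

We may assume that $\theta$ is smaller than any given constant; in particular, $L^2\theta<1$. Every point of $V(\Z)$ lies
on a rational hyperplane not containing $V$, so (a) forces $\theta\geq(2N+1)^{-r}$. We may therefore assume that
$\log N\geq D$ as well.

Let $F=F_c$ be admissible. Each factor of $\Phi(c,\cdot)$ has reduced divisor on $X$. Suppose that the factors indexed by
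$(i,j)$ and $(i',j')$, with $j\neq j'$, shared a component. That component would be invariant under arbitrary changes of
$y^{(j)}$. It would thus come from a component $Z_0\times W$ of the divisor of $F$, and such a component does not dominate $V$.
The case $i\neq i'$ is symmetric. So $\Phi(c,\cdot)$ has reduced divisor, and Proposition \ref{prop:family} supplies a polynomial $\Psi_c$.

No $q>N^\kappa$ is a fixed prime of $\Phi(c,\cdot)$. Indeed, by (b), it divides the value at a random grid with probability
at most $L^2\theta<1$.

Let $\beta$ be the probability to be bounded. If $\beta^{L^2}>(L^4+2L)\theta$, apply Proposition \ref{prop:grid} with
$\Psi=\Psi_c$. At the grid it provides, (\ref{eq:family}) gives
\[\kappa L^2\log N<\sum_{i,j}\log q_{ij}\leq(R+n+3)\log N,\]
contradicting (\ref{eq:L}). Hence $\beta\ll\theta^{\delta}$.
\end{proof}

In the applications, the bound $N$ on the coefficients and the points may be replaced by $N^A$, for any fixed $A\geq1$.
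One simply applies the theorem with $N^A$ and $\kappa/A$. We take $N$ large throughout.

\begin{proof}[Proof of Corollary \ref{cor:sets}]
Let $a$ and $b$ be uniform in $\mathcal A$ and $\mathcal B$, and let $\kappa=\eta/11$. Put $g(m)=\rho_F(m^2)/m^4$. For large $q$,
the curve $F=0$ has $O(q)$ points modulo $q$, of which $O(1)$ are singular. Hence $\rho_F(q^2)\ll q^2$, and
$g(m)\ll m^{-3/2}$ for square-free $m$. Moreover, $\Prob(m^2\mid F(a,b))=g(m)+O(m^4N^{-\eta})$. So (\ref{eq:level}) holds.

Letting $m\to\infty$ in the hypothesis, we see that $|\mathcal A|,|\mathcal B|\geq N^\eta$. The coefficients of $F$ as a polynomial in
$y$ have no common complex root, so the ideal they generate in $\Z[x]$ contains a non-zero integer. Thus, for large $q$,
$F(a_0,y)$ is non-zero modulo $q$ for every $a_0$, and has $O(1)$ roots there. The same is true of $F(x,b_0)$. Conditions (a)
and (b) follow, with $\theta\ll N^{-\kappa}$. The Main Theorem and Lemma \ref{lem:sieve} give the result.
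\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
Let $N=B^k$. For large $q$, the hypersurface $f=0$ in $\G$ has $O(q^{\dim\G-1})$ points modulo $q$, of which
$O(q^{\dim\G-2})$ are singular. Above each non-singular point, a proportion $1/q$ of the lifts modulo $q^2$ are zeros of $f$.
By strong approximation, $g(q)\ll q^{-2}$, and $g(m)\ll m^{-3/2}$ for square-free $m$. By (\ref{eq:gap}),
$\Prob(m^2\mid f(\gamma_k))=g(m)+O(m^{2n^2}\lambda^k)$. So (\ref{eq:level}) holds for some $\kappa\in(0,1/3]$.

Write $\gamma_k=ab$, where $a$ is the product of the first $\lfloor k/2\rfloor$ steps. Take $V=W=\G$ and $F(x,y)=f(xy)$. Since
$(x,y)\mapsto(xy,y)$ is an automorphism of the variety $\G\times\G$, the divisor of $F$ is reduced. Its geometric components have the form
$\{xy\in Z\}$, and these map onto both factors. So $F$ is admissible.

Lemma \ref{lem:walk}(a) gives condition (a). For condition (b), put $l=\lfloor\kappa k/C\rfloor$, fix all but $l$ consecutive steps of
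$a$ or of $b$, and apply Lemma \ref{lem:walk}(b). In both cases $\theta$ is exponentially small in $k$. The Main Theorem and
Lemma \ref{lem:sieve} give the asymptotic formula. Lastly,
\[\sum_m\mu(m)g(m)=\Big(\sum_{m\mid m_0}\mu(m)g(m)\Big)\prod_{q\nmid m_0}(1-g(q)).\]
The first factor is the proportion of $\Gamma_{m_0^2}$ at which $f$ is not divisible by $q^2$ for any $q\mid m_0$. A single
square-free value of $f$ on $\Gamma$ makes every factor positive, and the product converges absolutely.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:primes}]
We start with a uniform bound. Let $f$ have degree $d\geq1$, no repeated roots, and coefficients bounded by $N^A$ with no common prime
factor $>N^\kappa$. Let $I\subset[-N^A,N^A]$ consist of $H\geq N^\kappa$ consecutive integers. Take $b$ uniform in $J=\{0,\dots,H-1\}$, and $a$
uniform in the interval $I-J$. Each $n\in I$ equals $a+b$ with probability $1/(2H-1)$. The polynomial $f(x+y)$ is admissible, and
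conditions (a) and (b) hold with $\theta\ll N^{-\kappa}$. Hence, for some $\delta=\delta(d,A,\kappa)>0$,
\begin{equation}\label{eq:tail}
|\{n\in I:q^2\mid f(n)\text{ for some }q>N^\kappa\}|\ll_{d,A,\kappa}HN^{-\delta}.
\end{equation}
For $n$ uniform in $I$, we also have $\Prob(m^2\mid f(n))=g(m)+O(m^2/H)$, where $g(m)=\rho_f(m^2)/m^2$.

For fixed $f$, Hensel's lemma gives $\rho_f(q^2)\ll1$, and so $g(m)\ll m^{-3/2}$ for square-free $m$. Part (a) follows from (\ref{eq:tail}) and
Lemma \ref{lem:sieve}, with $\kappa=\eta/7$.

For (b), take $I=[1,N]\cap\Z$ and $\kappa=1/7$. By (\ref{eq:L1}) and (\ref{eq:tail}), for some $\delta'>0$,
\[\sum_{p\leq N}\mu^2(f(p))=\sum_{m\leq N^\kappa}\mu(m)\,|\{p\leq N:m^2\mid f(p)\}|+O(N^{1-\delta'}).\]
Each term is $O(Nm^{-3/2})$, so those with $m>(\log N)^{2A}$ contribute $O(N(\log N)^{-A})$. By the Siegel--Walfisz theorem, the
count in each of the others is $\rho_f^*(m^2)\li(N)/\phi(m^2)+O(N(\log N)^{-3A})$. Completing the sum over $m$, we obtain (b).

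For (c), let $n$ be the integer to be represented. Put $f(x)=n-x^k$, $N=\lfloor(n-1)^{1/k}\rfloor$, $I=[1,N]\cap\Z$ and $\kappa=1/7$.
We have $\rho_f(q^2)\leq k$ for $q\nmid kn$, and $\rho_f(q^2)\leq q$ for $q\mid n$. Also $\rho_f(q^2)<q^2$ for all $q$, since $f(0)-f(1)=1$.
Hence $g(m)\ll_k\gcd(m,n)m^{-7/4}$ for square-free $m$, and
\[\sum_{m>M}g(m)\ll_k\tau(n)M^{-3/4}\ll_kM^{-1/2}.\]
By (\ref{eq:tail}) and Lemma \ref{lem:sieve}, the proportion of $x\in I$ with $n-x^k$ square-free is
$\prod_q(1-g(q))+O_k(N^{-\delta'})$ for some $\delta'>0$. The product is $\gg_k\phi(n)/n\gg1/\log\log n$, so the proportion is positive for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:digits}]
Let $N=t^k$, and take $\kappa$ from Lemma \ref{lem:digits}(c). Write $n_k=a+b$, where $a$ carries the lowest $\lfloor k/2\rfloor$ digits.
By Lemma \ref{lem:digits}(a), each of $a$ and $b$ lies in a given class modulo a prime $q>N^\kappa$ with probability at most
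$2^{-\lfloor\kappa k\rfloor}$. So the Main Theorem applies to $f(x+y)$, with $\theta\ll2^{-\kappa k}$. The probability that $q^2\mid f(n_k)$ for some
$q>N^\kappa$ therefore tends to $0$.

Fix $z>t$. By Lemma \ref{lem:digits}(c) and $\rho_f(q^2)\ll1$, the primes $z<q\leq N^\kappa$ contribute a probability $O(z^{-\alpha})$.
For the primes $q\leq z$, write $n_k=n_2+t^2n'$. The conditions at $q\mid t$ depend on $n_2$ alone. The integer $n'$ is independent of
$n_2$ and, by Lemma \ref{lem:digits}(b), becomes equidistributed modulo $\prod_{q\leq z,\,q\nmid t}q^2$. Thus the probability that
$q^2\nmid f(n_k)$ for all $q\leq z$ tends to the expression in the statement, with the product cut off at $z$. We finish by letting $z\to\infty$.
\end{proof}

\end{document}
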